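\documentclass[10pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\Laz}{\mathbb L}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\MSp}{\mathrm{MSp}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\thom}{\operatorname{th}}
\newcommand{\Ring}{\operatorname{Ring}}
\newcommand{\Spec}{\operatorname{Spec}}

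\title[The algebraic symplectic bordism ring away from 2]{A Short Computation of the Algebraic Symplectic Bordism Ring away from 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gigli's theorem on the $\eta$-completed algebraic symplectic bordism ring. After inverting $2$ and the exponential characteristic, and dividing out the divisible part, this ring is polynomial, and its generators are detected by Newton classes. We deduce the theorem from an isomorphism of ring spectra $\MSp^+[t_1,t_3,t_5,\ldots]\simeq\MGL[1/2]$. The universal properties of $\MSp$ and $\MGL$ reduce this isomorphism to a triangular system of equations whose diagonal entries are $1$ or $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Let $k$ be a perfect field of exponential characteristic $p\neq2$. Among cohomology theories on smooth $k$-schemes with Thom classes for all vector bundles, the universal one is algebraic cobordism $\MGL$. Its formal group law gives a map from the Lazard ring $\Laz=\Z[x_1,x_2,\ldots]$, where $x_n$ has degree $-n$, to the ring $\MGL^*=\MGL^{2*,*}(\Spec k)$. The work of Hopkins--Morel, Hoyois and Spitzweck determines this ring away from $p$.

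\begin{introthm}[{\cite[Proposition 8.2]{Hoy}}]\label{thm:HM}
The map $\Laz[1/p]\to\MGL^*[1/p]$ is an isomorphism.
\end{introthm}

If Thom classes are only required for symplectic bundles, the universal theory is the spectrum $\MSp$ of Panin and Walter \cite{PW}. It comes with a forgetful map $\Phi:\MSp\to\MGL$. Once $2$ is inverted, $\MSp$ breaks into a part $\MSp^+$ on which the Hopf map $\eta$ is zero and a part $\MSp^-$ on which $\eta$ is invertible. The second part is covered by the computation of $\MSp[\eta^{-1}]$ by Bachmann and Hopkins \cite{BH}; see also Huang \cite{Huang}. The first part was treated by Gigli \cite{Gigli}, who studied the $\eta$-completion $\MSp^\wedge_\eta$ and obtained a motivic version of Novikov's computation in topology \cite{Nov}.

Gigli's proof, which is the only one we know of, adapts the method of Levine, Yang and Zhao for $\MSL$ \cite{LYZ}. (For another approach to $\MSL$, see Zolotarev \cite{Zol}.) It builds a cell structure on $\MSp$, decomposes the mod-$\ell$ cohomology over the motivic Steenrod algebra, and proves that the Adams spectral sequence converges and degenerates in the relevant degrees. It then uses a twisted Pontryagin--Thom construction to pass from the $\ell$-adic answers to a global one. Our aim is to prove the same theorem without any of these steps.

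\subsection*{Strategy and final results}
Put $\Lambda=\Z[1/2p]$. For $x\in\MGL^{-n}$, let $c_{(n)}(x)$ be the characteristic number given by the $n$-th Newton class; see \S\ref{sub:cob}. The theorem in question is the following.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{Gigli}}]\label{thm:main}
Let $D$ be the largest subgroup of $(\MSp^\wedge_\eta)^*[1/2p]$ which is $\ell$-divisible for every prime $\ell\nmid2p$, and let $B^*=(\MSp^\wedge_\eta)^*[1/2p]/D$.
\begin{enumerate}
\item There is an isomorphism of graded rings $B^*\cong\Lambda[y_1,y_2,\ldots]$, where $y_d$ has degree $-2d$. The map $\Phi$ induces a split injection $\Phi_*:B^*\to\MGL^*[1/2p]$.
\item Elements $y'_d\in B^{-2d}$, $d\ge1$, form a family of polynomial generators if and only if, for every $d$,
\begin{equation}\label{eq:criterion}
c_{(2d)}(\Phi_*y'_d)\in
\begin{cases}
\ell\cdot\Lambda^\times&\text{if $2d=\ell^r-1$ for a prime $\ell\nmid2p$ and some $r\ge1$,}\\
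\Lambda^\times&\text{otherwise.}
\end{cases}
\end{equation}
In particular, a single element of $B^{-2d}$ belongs to such a family if and only if it satisfies \eqref{eq:criterion}.
\end{enumerate}
\end{thm}

In \cite{Gigli} the first line of \eqref{eq:criterion} is printed with $\Z_\ell^\times$ in place of $\Lambda^\times$. Remark \ref{rmk:units} explains why this correction is needed.

Our strategy is to compute $\MGL$ in terms of $\MSp$, and then to read the answer off Theorem \ref{thm:HM}.

\begin{thm}\label{thm:split}
The map $\Phi$ and the assignment $t_n\mapsto x_n$, for $n$ odd, define an isomorphism of ring spectra
\[
F:\MSp^+[t_1,t_3,t_5,\ldots]\xrightarrow{\ \sim\ }\MGL[1/2].
\]
\end{thm}

The idea of the proof is as follows. A ring map $\varphi$ from $\MGL$ to an $H\Z[1/2]$-algebra amounts to a power series $f(t)=1+a_1t+a_2t^2+\cdots$. Its restriction to $\MSp$ remembers the series $f(t)f(-t)$, whose $n$-th coefficient, for $n$ even, is $2a_n$ plus a polynomial in the earlier $a_i$. For $n$ odd, $\varphi(x_n)$ is $a_n$ or $2a_n$ plus such a polynomial, because $n+1$ cannot be a power of an odd prime. So one can solve for the $a_n$ one after another. By the Yoneda lemma $H\Z\wedge F$ is an isomorphism, and by connectivity so is $F$.

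It follows that $(\MSp^+)^*[1/p]\cong\Laz[1/2p]/(x_1,x_3,\ldots)$, and a formal lemma on $\eta$-completion identifies this ring with $B^*$. The only facts we quote from the symplectic theory are the universal property of $\MSp$ and the cohomology of $\HP^\infty$. Both are background in \cite{Gigli} as well, as is Theorem \ref{thm:HM}. No result proved in \cite{Gigli} is used. That paper also represents $\ell$-adic generators by explicit varieties, which we neither need nor reprove.

Several of the ideas come from earlier work. The closest precedent for Theorem \ref{thm:split} is the topological equivalence $\MSp[1/2]\wedge(\Sp/\mathrm U)_+\simeq\MU[1/2]$ of Baker and Morava \cite{BM}. Describing the homology of a Thom spectrum by the orientations it classifies is a standard device in topology \cite{Adams,AHS}, and the homology of the motivic $\MSp$ is known \cite[Theorem 4.1]{BH}. Testing a map on $H\Z$-homology and concluding by connectivity is the plan of the Hopkins--Morel argument \cite{Hoy}. Polynomial ring spectra in the plus part are used rationally, for $\MSL$, by Nandy, R\"ondigs and Zolotarev \cite{NRZ}.

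\subsection*{Organization of the paper}
In \S\ref{sec:prelim} we state the standard results that we use. In \S\ref{sec:split} we prove Theorem \ref{thm:split}, and in \S\ref{sec:ring} we deduce Theorem \ref{thm:main}.

\subsection*{Notations and conventions}
We write $\SH(k)$ for the stable motivic homotopy category, $1_k$ for its unit, $T=S^{2,1}$ for the Tate sphere, and $H\Z$ for the motivic cohomology spectrum. For $E\in\SH(k)$ we put $E^n=E^{2n,n}(\Spec k)=[T^{\wedge -n},E]$ and $E^*=\bigoplus_nE^n$. A \emph{ring spectrum} is a commutative monoid in $\SH(k)$; no higher coherence is involved. The set of ring maps $A\to R$ is denoted by $\Ring(A,R)$. The smash product is the coproduct of ring spectra.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background on \texorpdfstring{$\mathbb A^1$}{A1}-homotopy theory}
Let $\tau\in[1_k,1_k]$ be the class of the switch of $T\wedge T$, and let $\rho:1_k\to\G_m$ be the class of $-1$. Morel \cite[\S6]{Morel} proved the relations
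\[
\tau^2=1,\qquad\tau\eta=-\eta,\qquad\tau=1+\eta\rho .
\]
The idempotents $(1\pm\tau)/2$ therefore give a natural splitting $E[1/2]=E^+\oplus E^-$, with $\eta$ zero on $E^+$ and invertible on $E^-$.

Let $\SH(k)^+$ be the full subcategory of spectra on which $2$ is invertible and $\tau=1$. It is closed under sums, cofibres, retracts and smashing with any spectrum. Its inclusion has the exact monoidal left adjoint $E\mapsto E^+=E\wedge1_k^+$. Hence, for ring spectra $A$ and $R$,
\begin{equation}\label{eq:plus}
\Ring(A^+,R)=\Ring(A,R)\qquad\text{if }R\in\SH(k)^+.
\end{equation}
The unit of $\MGL$ factors through $1_k/\eta$ \cite[\S3]{Hoy}, so $\eta$ is zero on $\MGL$ and on the $\MGL$-algebra $H\Z$. Thus $\MGL^+=\MGL[1/2]$ and $H\Z^+=H\Z[1/2]$.

\begin{constr}\label{constr:poly}
Let $A\in\SH(k)^+$ be a ring spectrum, and let $t=(t_i)$ be a family of variables of degrees $-d_i<0$. Write $-d(\mu)$ for the degree of a monomial $\mu$ in the $t_i$. We put
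\[
A[t]=\bigoplus_\mu A\wedge T^{\wedge d(\mu)}=A\wedge1_k^+[t],
\]
with the product given by that of $A$ and by the identifications $T^{\wedge d(\mu)}\wedge T^{\wedge d(\mu')}=T^{\wedge d(\mu\mu')}$. This product is commutative, because permutations of the factors $T$ act by powers of $\tau=1$.

If $X$ is a compact spectrum, then $A[t]^{*,*}(X)=A^{*,*}(X)[t]$. In particular $A[t]^*=A^*[t]$. For a ring spectrum $R\in\SH(k)^+$, a map $1_k^+[t]\to R$ is a family of elements $r_\mu\in R^{-d(\mu)}$, and it is a ring map exactly when $r_1=1$ and $r_{\mu\mu'}=r_\mu r_{\mu'}$. Therefore
\begin{equation}\label{eq:poly}
\Ring(A[t],R)=\Ring(A,R)\times\prod_iR^{-d_i}.
\end{equation}
\end{constr}

The \emph{$n$-connective} spectra are those generated under homotopy colimits and extensions by the $\Sigma^{a,b}\Sigma^\infty X_+$ with $X$ smooth and $a-b\ge n$. They define the homotopy $t$-structure, whose truncations we denote by $E_{\ge n}$ and $E_{\le n}$. The smash product of an $m$-connective and an $n$-connective spectrum is $(m+n)$-connective. The following facts go back to Morel.

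\begin{thm}[{\cite[Corollary 2.4, Lemma 3.1, Theorem 3.8 and \S7]{Hoy}}]\label{thm:t}\leavevmode
\begin{enumerate}
\item A spectrum which is $n$-connective for all $n$ is zero.
\item If $V$ is a vector bundle of rank $r$ on a smooth scheme, then $\Sigma^\infty\Th(V)$ is $r$-connective.
\item There are isomorphisms $(1_k/\eta)_{\le0}\simeq\MGL_{\le0}\simeq H\Z_{\le0}$.
\end{enumerate}
\end{thm}

Both $\MGL$ and $\MSp$ are homotopy colimits of spectra $\Sigma^{-2r,-r}\Sigma^\infty\Th(V)$ with $V$ of rank $r$, so they are $0$-connective. So are their plus parts, which are retracts of the telescopes that invert $2$.

The next lemma is a case of the motivic Hurewicz theorem; compare Bachmann \cite{Bac}.

\begin{lemma}\label{lem:hurewicz}
If $C\in\SH(k)^+$ is $0$-connective and $H\Z\wedge C=0$, then $C=0$.
\end{lemma}

\begin{proof}
Suppose that $C$ is $n$-connective. For any $E$, the spectrum $E_{\ge1}\wedge C$ is $(n+1)$-connective, so $(E\wedge C)_{\le n}\simeq(E_{\le0}\wedge C)_{\le n}$. Theorem \ref{thm:t}(3) now gives
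\[
(C/\eta)_{\le n}\simeq(H\Z\wedge C)_{\le n}=0.
\]
Since $\eta$ is zero on $C$, the spectrum $C$ is a retract of $C/\eta$. Hence $C$ is $(n+1)$-connective. By induction and Theorem \ref{thm:t}(1), $C=0$.
\end{proof}

\subsection{Oriented theories}
Let $R$ be a $\GL$-oriented ring spectrum. A vector bundle $V$ of rank $r$ on a smooth scheme $X$ has a Thom class $\thom(V)\in R^{2r,r}(\Th(V))$, which is a basis of $R^{*,*}(\Th(V))$ over $R^{*,*}(X)$. These classes are natural, and multiplicative in short exact sequences. The Euler class $e(V)$ is the pullback of $\thom(V)$ along the zero section. Pullback to the flag bundle of $V$ is injective on cohomology. There $V$ has a filtration whose quotients are line bundles, and their Euler classes $\xi_1,\ldots,\xi_r$ are the \emph{Chern roots} of $V$. See \cite{Panin} for these facts.

Let $L$ be the tautological line bundle on $\PP^N$, and let $U$ be the tautological rank $2$ symplectic bundle on the quaternionic projective space $\HP^N$. Put $u=e(L)$ and $v=-e(U)$. The projective bundle formulas \cite[Theorem 3.9]{Panin} and \cite[Theorem 8.2]{PWgr} give $R^{*,*}(\PP^N)=R^{*,*}[u]/(u^{N+1})$ and $R^{*,*}(\HP^N)=R^{*,*}[v]/(v^{N+1})$. The restriction maps are surjective, so there are no $\lim^1$ terms as $N\to\infty$. We obtain rings of homogeneous power series
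\begin{equation}\label{eq:pbf}
R^{*,*}(\PP^\infty)=R^{*,*}[[u]],\qquad R^{*,*}(\HP^\infty)=R^{*,*}[[v]],
\end{equation}
and the Thom isomorphisms for $L$ and $U$ persist in the limit.

\subsection{Algebraic and symplectic cobordism}\label{sub:cob}
From now on $L$ and $U$ are taken over $\PP^\infty$ and $\HP^\infty$. We call a class on $\Th(L)$ or $\Th(U)$ \emph{normalized} if its restriction to the Thom space of the fibre over the base point is the suspension of $1$.

\begin{thm}[{\cite[Theorem 2.7]{PPR}, \cite[Theorem 1.1]{PW}}]\label{thm:univ}
Let $R$ be any ring spectrum.
\begin{enumerate}
\item The map $\varphi\mapsto\varphi(\thom^{\MGL}(L))$ is a bijection from $\Ring(\MGL,R)$ to the set of normalized classes in $R^{2,1}(\Th(L))$.
\item The map $\psi\mapsto\psi(\thom^{\MSp}(U))$ is a bijection from $\Ring(\MSp,R)$ to the set of normalized classes in $R^{4,2}(\Th(U))$.
\end{enumerate}
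\end{thm}

The forgetful map $\Phi:\MSp\to\MGL$ is the ring map with $\Phi(\thom^{\MSp}(U))=\thom^{\MGL}(U)$.

Next we fix generators of $\Laz$. Let $a_n$ be a variable of degree $-n$, and put $\beta(t)=t+a_1t^2+a_2t^3+\cdots$. Let $h:\Laz\to\Z[a_1,a_2,\ldots]$ classify the formal group law $\beta(\beta^{-1}(s)+\beta^{-1}(t))$. Put
\[
m_n=\begin{cases}\ell&\text{if $n+1$ is a power of a prime $\ell$,}\\1&\text{otherwise.}\end{cases}
\]

\begin{thm}[{Lazard; see \cite[Part II, \S7]{Adams}}]\label{thm:lazard}
The ring $\Laz$ has polynomial generators $x_n$ of degree $-n$, $n\ge1$, such that
\[
h(x_n)=m_na_n+P_n(a_1,\ldots,a_{n-1})
\]
for some polynomials $P_n$ with integer coefficients.
\end{thm}

These are the $x_n$ of Theorem \ref{thm:split}. We use the same notation for elements of $\Laz$ and their images in $\MGL^*$.

Finally, the motivic cohomology of $\MGL$ is the limit of that of the Thom spaces of the tautological bundles on Grassmannians \cite[\S2]{PPR}. The \emph{Newton class} $c_{(n)}$ is the class corresponding to the $n$-th power sum of the Chern roots. In other words, it is the unique map $\MGL\to\Sigma^{2n,n}H\Z$ such that
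\begin{equation}\label{eq:newton}
c_{(n)}(\thom^{\MGL}(V))=(\xi_1^n+\cdots+\xi_r^n)\thom(V)
\end{equation}
for all $V$. The same characterization holds with coefficients in $\Z[1/2]$. For $x\in\MGL^{-n}$ one puts $c_{(n)}(x)=c_{(n)}\circ x\in H\Z^0=\Z$, and this extends $\Lambda$-linearly to $\MGL^{-n}[1/2p]$.

\section{A splitting of \texorpdfstring{$\MGL$}{MGL}}\label{sec:split}

\subsection{Orientations as power series}
Put $H=H\Z[1/2]$. By an \emph{$H$-algebra} we mean a ring spectrum $R$ with a ring map $H\to R$. Such an $R$ is a retract of $H\wedge R$, so it lies in $\SH(k)^+$. We give it the orientation induced from motivic cohomology. Its formal group law is additive: $e(M\otimes M')=e(M)+e(M')$ for line bundles $M$ and $M'$.

By Theorem \ref{thm:univ} and \eqref{eq:pbf}, the formulas
\begin{align*}
\varphi(\thom^{\MGL}(L))&=f(u)\thom(L),&f(t)&=1+a_1t+a_2t^2+\cdots,\\
\psi(\thom^{\MSp}(U))&=g(v)\thom(U),&g(t)&=1+q_1t+q_2t^2+\cdots
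\end{align*}
define bijections $\varphi\mapsto(a_n)$ and $\psi\mapsto(q_d)$,
\begin{equation}\label{eq:coords}
\Ring(\MGL,R)\cong\prod_{n\ge1}R^{-n},\qquad\Ring(\MSp,R)\cong\prod_{d\ge1}R^{-2d}.
\end{equation}
We call the $a_n$ the \emph{coordinates} of $\varphi$. For a vector bundle $V$ with Chern roots $\xi_1,\ldots,\xi_r$, we have
\begin{equation}\label{eq:thom}
\varphi(\thom^{\MGL}(V))=f(\xi_1)\cdots f(\xi_r)\thom(V).
\end{equation}
Indeed, a line bundle becomes a pullback of $L$ on a Jouanolou cover, which gives the case $r=1$. The general case follows on the flag bundle, because both sides are multiplicative.

\begin{lemma}\label{lem:coords}
Let $R$ be an $H$-algebra, and let $\varphi\in\Ring(\MGL,R)$ have coordinates $(a_n)$ and series $f$.
\begin{enumerate}
\item For $x\in\Laz$, the element $\varphi(x)\in R^*$ is the value of the polynomial $h(x)$ at $(a_n)$.
\item The series $g$ of $\varphi\circ\Phi$ satisfies $g(t^2)=f(t)f(-t)$.
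\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\beta(t)=tf(t)$. For a line bundle $M$, pulling back \eqref{eq:thom} along the zero section gives $\varphi(e^{\MGL}(M))=\beta(e(M))$. Apply this to the two tautological bundles on $\PP^\infty\times\PP^\infty$ and to their tensor product. The image $G$ under $\varphi$ of the formal group law of $\MGL$ then satisfies $G(\beta(s),\beta(t))=\beta(s+t)$. This is the claim, by the definition of $h$.

(2) The series $f(t)f(-t)$ is even, so it equals $\tilde g(t^2)$ for a unique series $\tilde g$. The symplectic form trivializes $\det U$, and the formal group law is additive. So on each $\HP^N$ the Chern roots of $U$ have the form $\xi,-\xi$, and $v=-e(U)=\xi^2$. By \eqref{eq:thom},
\[
\varphi\Phi(\thom^{\MSp}(U))=\varphi(\thom^{\MGL}(U))=f(\xi)f(-\xi)\thom(U)=\tilde g(v)\thom(U).
\]
Hence $g=\tilde g$.
\end{proof}

\subsection{The comparison map}
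Put $S=\MSp^+[t_1,t_3,t_5,\ldots]$, with $t_n$ in degree $-n$. By \eqref{eq:poly}, there is a unique ring map $F:S\to\MGL[1/2]$ that extends $\Phi^+$ and sends $t_n$ to $x_n$.

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $R$ be an $H$-algebra. By \eqref{eq:plus}, \eqref{eq:poly} and \eqref{eq:coords}, composition with $F$ is a map
\[
F^*:\ \prod_{n\ge1}R^{-n}\cong\Ring(\MGL[1/2],R)\longrightarrow\Ring(S,R)\cong\prod_{\substack{n\ge2\\ \text{even}}}R^{-n}\times\prod_{\substack{n\ge1\\ \text{odd}}}R^{-n}.
\]
By Lemma \ref{lem:coords} and Theorem \ref{thm:lazard}, the $n$-th component of $F^*(a_1,a_2,\ldots)$ is
\[
\begin{cases}
2a_n+\sum_{0<j<n}(-1)^ja_ja_{n-j}&\text{if $n$ is even,}\\[2pt]
m_na_n+P_n(a_1,\ldots,a_{n-1})&\text{if $n$ is odd.}
\end{cases}
\]
If $n$ is odd then $n+1$ is even, so $m_n$ is $1$ or $2$. In both cases, then, the $n$-th component is a unit of $\Z[1/2]$ times $a_n$, plus a polynomial in $a_1,\ldots,a_{n-1}$. For any prescribed components we can solve uniquely for $a_1,a_2,\ldots$ in turn. Thus $F^*$ is bijective.

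For a ring spectrum $A$, the functor $R\mapsto\Ring(A,R)$ on $H$-algebras is corepresented by the coproduct $H\wedge A$. By the Yoneda lemma, $H\wedge F$ is therefore an isomorphism. The cofibre $C$ of $F$ is $0$-connective and lies in $\SH(k)^+$, since this is true of $S$ and $\MGL[1/2]$. Moreover $H\Z\wedge C\simeq H\wedge C=0$. By Lemma \ref{lem:hurewicz}, $C=0$.
\end{proof}

\section{The symplectic bordism ring}\label{sec:ring}

\subsection{The \texorpdfstring{$\eta$}{eta}-completion}
For $E\in\SH(k)$, the completion $E^\wedge_\eta$ is the homotopy limit of the spectra $E/\eta^n$. We recall its two basic properties.
\begin{enumerate}
\item[(a)] The map $\eta$ is invertible on the fibre $P$ of $E\to E^\wedge_\eta$. Indeed, $P$ is the homotopy limit of the tower $\cdots\xrightarrow{\eta}\Sigma^{1,1}E\xrightarrow{\eta}E$. Since $\eta^2$ is zero on $E/\eta$, we get $P/\eta=0$.
\item[(b)] If $\eta$ is invertible on $N$, then every map from $N$ to a suspension of $E^\wedge_\eta$ is zero. Indeed, this holds with $E/\eta$ as the target, because the dual of $1_k/\eta$ is $\Sigma^{-2,-1}1_k/\eta$. It passes to extensions and to homotopy limits.
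\end{enumerate}
Thus $\eta$-completion is Bousfield localization at $1_k/\eta$, and $E\to E^\wedge_\eta$ is a ring map when $E$ is a ring spectrum. For $E=\MGL$ the maps in the tower in (a) are zero, so $\MGL^\wedge_\eta=\MGL$. Hence $\Phi$ extends to $\MSp^\wedge_\eta$, and $\Phi_*$ denotes the induced map on coefficients.

\begin{lemma}\label{lem:eta}
For every $E\in\SH(k)$, the map $E^+\to(E^\wedge_\eta)^+$ is an isomorphism, and every prime is invertible on $(E^\wedge_\eta)^-$.
\end{lemma}

\begin{proof}
By (a), $\eta$ is both invertible and zero on $P^+$. So $P^+=0$, which is the first claim.

The prime $2$ is invertible on $(E^\wedge_\eta)^-$ by definition. Let $\ell$ be an odd prime. The spectrum $E^\wedge_\eta/\ell$ is killed by $\ell^2$, so $2$ is invertible on it. It therefore has its minus part $N=(E^\wedge_\eta)^-/\ell$ as a direct summand. Since $\eta$ is invertible on $N$, property (b) gives $[N,E^\wedge_\eta/\ell]=0$. The inclusion of the summand $N$ is thus zero, and $N=0$.
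\end{proof}

\subsection{Detecting generators}
We first check that the Newton numbers take their classical values.

\begin{lemma}\label{lem:newton}
Let $x=\lambda x_n+Q(x_1,\ldots,x_{n-1})\in\Laz[1/2p]$ be homogeneous of degree $-n$, with $\lambda\in\Lambda$. Then $c_{(n)}(x)=\lambda m_n$.
\end{lemma}

\begin{proof}
By linearity we may assume $x\in\Laz$. Take $R=H[a_1,a_2,\ldots]$, and let $\varphi:\MGL\to R$ have the variables $a_i$ as its coordinates. Let $\mathrm{pr}:R\to\Sigma^{2n,n}H$ be the projection onto the summand of the monomial $a_n$. The coefficient of this monomial in $f(\xi_1)\cdots f(\xi_r)$ is $\xi_1^n+\cdots+\xi_r^n$. Comparing \eqref{eq:thom} with \eqref{eq:newton} gives $\mathrm{pr}\circ\varphi=c_{(n)}$. By Lemma \ref{lem:coords}(1), $c_{(n)}(x)$ is the coefficient of $a_n$ in $h(x)$. This is $\lambda m_n$ by Theorem \ref{thm:lazard}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
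Put $A^*=(\MSp^+)^*[1/p]$. Theorems \ref{thm:split} and \ref{thm:HM} give an isomorphism of graded rings
\[
A^*[t_1,t_3,\ldots]\cong\MGL^*[1/2p]=\Lambda[x_1,x_2,\ldots],\qquad t_n\mapsto x_n.
\]
Divide by the ideal $(t_1,t_3,\ldots)$ on the left and by $(x_1,x_3,\ldots)$ on the right. We find that the composite
\begin{equation}\label{eq:iso}
A^*\xrightarrow{\ \Phi^+_*\ }\Lambda[x_1,x_2,x_3,\ldots]\longrightarrow\Lambda[x_2,x_4,\ldots]
\end{equation}
is an isomorphism. So $\Phi_*^+$ is a split injection, and $A^*=\Lambda[y_1,y_2,\ldots]$, where $y_d$ is the preimage of $x_{2d}$.

By Lemma \ref{lem:eta}, the splitting into plus and minus parts is a product decomposition
\[
(\MSp^\wedge_\eta)^*[1/2p]=A^*\times D'
\]
in which $D'$ is a $\Q$-vector space. In particular $D'\subseteq D$. Conversely, $A^*$ is a free $\Lambda$-module, so it has no non-zero $\ell$-divisible subgroup for any prime $\ell\nmid2p$. Hence $D$ projects to zero in $A^*$. Thus $D=D'$ and $B^*=A^*$. The map $\Phi_*$ equals $\Phi^+_*$ on $A^*$, and it kills $D'$ because $\MGL^-=0$. This proves (1).

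For (2), write
\[
\Phi_*y'_d=\lambda_dx_{2d}+Q_d(x_1,\ldots,x_{2d-1}),\qquad\lambda_d\in\Lambda.
\]
The image of $y'_d$ under \eqref{eq:iso} is $\lambda_dx_{2d}$ plus a polynomial in $x_2,\ldots,x_{2d-2}$. So the $y'_d$ are polynomial generators if and only if every $\lambda_d$ is a unit. By Lemma \ref{lem:newton}, this means that $c_{(2d)}(\Phi_*y'_d)\in m_{2d}\Lambda^\times$ for every $d$. Finally, $m_{2d}=\ell$ if $2d+1$ is a power of a prime $\ell\nmid2p$, and otherwise $m_{2d}\in\{1,p\}$ is a unit of $\Lambda$. This is \eqref{eq:criterion}.
\end{proof}

\begin{rmk}\label{rmk:units}
When $2d=\ell^r-1$, the condition printed in \cite{Gigli} is $c_{(2d)}(\Phi_*y')\in\ell\cdot\Z_\ell^\times$. It is necessary by \eqref{eq:criterion}, but read literally it is not sufficient. For example, in characteristic $0$ we have $c_{(2)}(\Phi_*(5y_1))=15\in3\cdot\Z_3^\times$, although $5y_1$ does not generate $B^{-2}=\Z[1/2]\,y_1$. Units of $\Z_\ell$ give the right condition for the ring $B^*\otimes_\Lambda\Z_\ell$: the last paragraph of the proof, read over $\Z_\ell$, shows that its families of generators are those with $c_{(2d)}(\Phi_*y'_d)\in m_{2d}\Z_\ell^\times$ for all $d$. Imposing this at every prime $\ell\nmid2p$, as the proof in \cite{Gigli} does, gives exactly \eqref{eq:criterion}.
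\end{rmk}

\begin{rmk}
Theorem \ref{thm:split} also gives information off the diagonal, and without inverting $p$. By Construction \ref{constr:poly}, for every smooth $k$-scheme $X$ of finite type it yields
\[
(\MSp^+)^{*,*}(X)\cong\MGL^{*,*}(X)[1/2]\big/(x_1,x_3,x_5,\ldots).
\]
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{Stable homotopy and generalised homology}, University of Chicago Press, 1974.

\bibitem{AHS} M.~Ando, M.~J. Hopkins and N.~P. Strickland, \emph{Elliptic spectra, the Witten genus and the theorem of the cube}, Invent. Math. \textbf{146} (2001).

\bibitem{Bac} T.~Bachmann, \emph{On the conservativity of the functor assigning to a motivic spectrum its motive}, Duke Math. J. \textbf{167} (2018); arXiv:1506.07375.

\bibitem{BH} T.~Bachmann and M.~J. Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem{BM} A.~Baker and J.~Morava, \emph{$MSp$ localized away from $2$ and odd formal group laws}, arXiv:1403.2596.

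\bibitem{Gigli} P.~Gigli, \emph{Generators of the algebraic symplectic bordism ring}, arXiv:2502.01404.

\bibitem{Hoy} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. \textbf{702} (2015); corrected version at arXiv:1210.7182.

\bibitem{Huang} T.~Huang, \emph{On $\eta$-periodic formal ternary laws}, arXiv:2607.06795.

\bibitem{LYZ} M.~Levine, Y.~Yang and G.~Zhao, \emph{Algebraic elliptic cohomology and flops II: $SL$-cobordism}, Adv. Math. \textbf{384} (2021).

\bibitem{Morel} F.~Morel, \emph{An introduction to $\mathbb A^1$-homotopy theory}, in: Contemporary developments in algebraic $K$-theory, ICTP Lect. Notes XV, 2004.

\bibitem{NRZ} A.~Nandy, O.~R\"ondigs and E.~Zolotarev, \emph{Slices of the special linear algebraic cobordism spectrum}, arXiv:2606.05020.

\bibitem{Nov} S.~P. Novikov, \emph{Homotopy properties of Thom complexes}, Mat. Sb. \textbf{57} (1962).

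\bibitem{Panin} I.~Panin, \emph{Oriented cohomology theories of algebraic varieties}, $K$-Theory \textbf{30} (2003).

\bibitem{PPR} I.~Panin, K.~Pimenov and O.~R\"ondigs, \emph{A universality theorem for Voevodsky's algebraic cobordism spectrum}, Homology Homotopy Appl. \textbf{10} (2008), no.~2.

\bibitem{PWgr} I.~Panin and C.~Walter, \emph{Quaternionic Grassmannians and Borel classes in algebraic geometry}, St. Petersburg Math. J. \textbf{33} (2022).

\bibitem{PW} I.~Panin and C.~Walter, \emph{On the algebraic cobordism spectra $\mathbf{MSL}$ and $\mathbf{MSp}$}, St. Petersburg Math. J. \textbf{34} (2023); arXiv:1011.0651.

\bibitem{Zol} E.~Zolotarev, \emph{The geometric diagonal of the special linear algebraic cobordism}, arXiv:2409.16962.

\end{thebibliography}

\end{document}
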